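\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Nonperturbative low-energy behavior of all scattering phase shifts\\ in the presence of spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-energy behavior of the phase shifts decides which parameters describe an ultracold collision. For two fermions with three-dimensional isotropic spin-orbit coupling of strength $\lambda$, effective-range expansions are known to second order in $\lambda$, for the two phase shifts with zero total angular momentum and zero center-of-mass momentum $K$. Here we treat all partial waves and all $K$ without expanding in $\lambda$. For a generic finite-range potential, every phase shift has a convergent expansion in the momentum $k$ measured from the lowest threshold. Its form is one-dimensional at $K=0$, two-dimensional for $0<K<2\lambda$, and three-dimensional for $K>2\lambda$, with anomalous exponents at $K=2\lambda$. For a potential with a tail $-C_n/r^n$, $n>3$, a diverging number of partial waves approach the unitary limit as $k$ and $K$ vanish at a fixed ratio. We obtain the limiting distribution of their phase shifts in closed form, and it contains no short-range parameter. For van der Waals forces at $K=0$, the mean total cross section diverges as $5.435\,(MC_6/\hbar^2k)^{2/5}$, where $M$ is the atomic mass, independently of $\lambda$ and of the scattering length.
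\end{abstract}
\maketitle

\section{Introduction}

A collision between two ultracold atoms is usually described by very few numbers. For a short-range potential the $l$th phase shift vanishes as $k^{2l+1}$, and the expansion of $k^{2l+1}\cot\delta_l$ in $k^2$ defines the scattering length and the effective range \cite{Landau}. Analogous expansions hold in other dimensions \cite{Hammer}. All of them rely on a kinetic energy with a single parabolic minimum.

Spin-orbit (SO) coupling removes this premise. It mixes the partial waves \cite{Cui}, modifies the short-range boundary condition \cite{ZZD}, and makes the relative motion depend on the center-of-mass (c.m.) momentum $K$. For isotropic SO coupling and $K=0$, the coupled-channel problem was formulated in Refs.~\cite{Duan,WangGreene,GB16}, and the square well with total angular momentum $J=0$ was solved in Ref.~\cite{WuYu}. Guan and Blume found that the threshold cross sections of a contact interaction are independent of the scattering length \cite{GB16}. They also gave an accurate approximation in terms of free-space phase shifts at shifted energies, for SO coupling that is weak on the scale of the potential \cite{GB17}. Nonzero $K$ has been studied with contact interactions \cite{Shenoy}. For Rashba coupling in two dimensions, Hutchinson and Maciejko obtained a universal threshold $S$ matrix and a stepwise growth of the cross section, in a leading-order calculation with a momentum cutoff \cite{Hutchinson}. Universal threshold $S$ matrices also occur for other dispersions \cite{Gorshkov}.

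Our starting point is the work of Zhang and Peng \cite{ZP}. They derived low-energy expansions of the two phase shifts with $K=0$ and $J=0$, to second order in the SO-coupling strength $\lambda$, and left nonzero $K$ and $J$ for later study. We remove all three restrictions and obtain two results. First, for a generic finite-range potential, every phase shift has a convergent threshold expansion, whose form we determine for each $K$ [Eqs.~(\ref{ere})--(\ref{erec})]. Second, for potentials with a power-law tail, we determine the distribution of the phase shifts over all partial waves [Eq.~(\ref{law})]. This distribution depends on the potential only through its tail, and it gives a fractional-power threshold law for the total cross section. To our knowledge, neither result has been obtained before.

Section II describes the free two-body states, and Sec.~III gives an exact equation for the phase shifts. Finite-range potentials are treated in Sec.~IV and power-law tails in Sec.~V. Section VI compares the general theory with the square well, and Sec.~VII concludes. The longer estimates are given in two appendices.

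\section{Model and two-body states}

We set $\hbar=M=1$. Two identical spin-$1/2$ fermions with total momentum $\mathbf K=K\hat{\mathbf z}$ and relative momentum $\mathbf q$ have the Hamiltonian $H=H_0+V$, with
\begin{equation}
H_0=\tfrac12(\mathbf p_1\cdot\boldsymbol\sigma_1+\lambda)^2+\tfrac12(\mathbf p_2\cdot\boldsymbol\sigma_2+\lambda)^2,\qquad \mathbf p_{1,2}=\mathbf K/2\pm\mathbf q .
\end{equation}
This is the model of Ref.~\cite{ZP}, with arbitrary $\lambda>0$. The potential $V(\mathbf r)$ is a bounded Hermitian spin matrix, invariant under particle exchange and under joint rotations of space and spin. It either vanishes for $r>\epsilon$ or decays as $r^{-n}$ with $n>3$.

The free motion is simple in the prolate spheroidal coordinates $s=(p_1+p_2)/2\ge K/2$ and $y=(p_1-p_2)/2$. With a unit vector $\boldsymbol\omega$ of azimuth $\varphi$ and $z$ component $\eta$, we have
\begin{equation}
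\mathbf q_\perp=\sqrt{s^2-K^2/4}\;\boldsymbol\omega_\perp,\quad q_z=s\eta,\quad y=K\eta/2,\quad d^3q=(s^2-y^2)\,ds\,d\boldsymbol\omega .
\label{coord}
\end{equation}
In the lowest band both spins are antiparallel to their momenta, and the energy is exactly
\begin{equation}
\mathcal E(\mathbf q)=x^2+y^2,\qquad x=s-\lambda .
\end{equation}
Its minimum is a sphere for $K=0$, a ring for $0<K<2\lambda$, and the point $\mathbf q=0$ for $K\ge2\lambda$. The threshold is $E_{\rm th}=0$ for $K\le2\lambda$ and $E_{\rm th}=(K/2-\lambda)^2$ otherwise. We write $E=E_{\rm th}+k^2$. The other bands, $s^2+(y\pm\lambda)^2$ and $(s+\lambda)^2+y^2$, are bounded below by $\max(\lambda^2/2,K^2/4)>E_{\rm th}$, so they are closed at small $k$.

Let $\theta_{1,2}$ be the polar angles of $\mathbf p_{1,2}$. We choose the spinor of the lowest band as
\begin{equation}
\chi(\mathbf q)=e^{-i\varphi(\sigma_{1z}+\sigma_{2z})/2}\,e^{-i\theta_1\sigma_{1y}/2}\,e^{i\theta_2\sigma_{2y}/2}\left|\downarrow\downarrow\right\rangle .
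\end{equation}
A state $f(\mathbf q)\chi(\mathbf q)$ with $f\propto e^{im\varphi}$ has $J_z=m$. Particle exchange sends $\varphi\to\varphi+\pi$, interchanges $\theta_1$ and $\theta_2$, and swaps the spins. It multiplies $\chi$ by $-1$, so the Pauli principle requires $f(-\mathbf q)=f(\mathbf q)$. At $K=0$, $\chi$ is the state $\left|\downarrow\uparrow\right\rangle$ rotated to the axis $\boldsymbol\omega$. Then $Y_{Jm}(\boldsymbol\omega)\chi$ has total angular momentum $J$, and $J$ must be even. By a sector we mean fixed $(J,m)$ for $K=0$ and fixed $m$ for $K>0$.

\section{The $S$ matrix and an equation for the phase shifts}

We factorize $V=vUv$, with $v=|V|^{1/2}$ and $U=\operatorname{sgn}V$. We put $U=-1$ on the null space of $V$, so that $U^2=1$. On antisymmetric states, the relation
\begin{equation}
v\,(H_0-E-i0)^{-1}v=A+iB
\end{equation}
defines compact Hermitian operators $A$ and $B\ge0$. Let $e(\mathbf q)$ be the antisymmetric part of the function $(2\pi)^{-3/2}v(\mathbf r)e^{i\mathbf q\cdot\mathbf r}\chi(\mathbf q)$. It is square integrable in $\mathbf r$ and even in $\mathbf q$. Near threshold,
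\begin{equation}
B=\pi\int d^3q\,\delta(\mathcal E-E)\,|e(\mathbf q)\rangle\langle e(\mathbf q)|=\pi\Lambda^\dagger\Lambda,
\label{B}
\end{equation}
where $\Lambda$ maps $\psi$ to the amplitude $\langle e(\mathbf q)|\psi\rangle$ on the energy shell. The $T$ matrix is $v(U+A+iB)^{-1}v$, and the unitary $S$ matrix has the standard form \cite{Yafaev}
\begin{equation}
S=1-2\pi i\,\Lambda(U+A+iB)^{-1}\Lambda^\dagger .
\label{S}
\end{equation}
A null vector of $U+A+iB$, if one exists, is annihilated by $B$ and $U+A$ separately. It decouples from the continuum, and we work in the orthogonal complement of such vectors.

The phase shifts $\delta\in(-\pi/2,\pi/2]$ are defined by the eigenvalues $e^{2i\delta}$ of $S$. The nonzero eigenvalues of $1-S$ are those of $2i(U+A+iB)^{-1}B$. Since $2i/(1-e^{2i\delta})=i-\cot\delta$, a nonzero $\delta$ is a phase shift exactly when
\begin{equation}
(U+A+B\cot\delta)\,\psi=0
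\label{crit}
\end{equation}
has a nonzero solution. Its multiplicity is the number of independent solutions. This criterion is known in mathematical scattering theory \cite{Pushnitski}. It is useful here because the threshold singularities of $A$ and $B$ follow from the free motion alone.

\section{Convergent low-energy expansion of the phase shifts}

In this section $V=0$ for $r>\epsilon$, so $ve^{i\mathbf q\cdot\mathbf r}$ is an entire function of $\mathbf q$. We first show that in each sector
\begin{equation}
B=\sum_{j\ge1}k^{\nu_j}|g_j\rangle\langle g_j|,\qquad \nu_1<\nu_2<\cdots,
\label{Bsum}
\end{equation}
where the vectors $g_j$ are analytic at $k=0$. There are four cases.

(i) For $K=0$ the shell consists of the two spheres $q=\lambda\pm k$. The vector $e_J(q)=q\int d\boldsymbol\omega\,Y_{Jm}(\boldsymbol\omega)e(q\boldsymbol\omega)$ extends to an entire function of $q$. Writing $\sqrt\pi\,e_J(\lambda\pm k)=g_1\pm kg_2$ defines two entire functions of $k^2$. Equation (\ref{B}) becomes $B=k^{-1}|g_1\rangle\langle g_1|+k|g_2\rangle\langle g_2|$.

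(ii) For $0<K<2\lambda$ we use $d^3q=(2/K)(s^2-y^2)\,dx\,dy\,d\varphi$ and define
\begin{equation}
e_m(x,y)=\sqrt{\frac{s^2-y^2}{\pi K}}\int_0^{2\pi}d\varphi\,e^{im\varphi}e(\mathbf q).
\end{equation}
This vector is analytic near $x=y=0$ and has parity $(-1)^m$ in $y$. On the circle $(x,y)=k(\cos\theta,\sin\theta)$ we have $B=(\pi/2)\int d\theta\,|e_m\rangle\langle e_m|$. We expand $e_m$ in $\cos\ell\theta$ for even $m$ and in $\sin\ell\theta$ for odd $m$. The $\ell$th coefficient is $k^\ell$ times an analytic function of $k^2$. Parseval's identity gives Eq.~(\ref{Bsum}) with $\nu=2\ell$.

(iii) For $K=2\lambda$ only the half circle $x\ge0$ remains. Near $\mathbf q=0$ the vector $e^{-i\varphi}e(\mathbf q)$ is analytic, and $q_\perp^2=x(x+2\lambda)(1-y^2/\lambda^2)$. Hence $e_m$ is $x^{|m+1|/2}$ times an analytic function of $(x,y)$. We orthonormalize the same cosines or sines, in order of increasing $\ell$, with the weight $\cos^{|m+1|}\theta$ on $|\theta|<\pi/2$. The $\ell$th function is orthogonal to all Taylor terms of degree below $\ell$. Thus $\nu=2\ell+|m+1|$, and the $g_j$ are analytic in $k$.

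(iv) For $K>2\lambda$ we introduce
\begin{equation}
\mathbf Q_\perp=\mathbf q_\perp\sqrt{\frac{s+K/2-2\lambda}{(s+K/2)(1-\eta^2)}},\qquad Q_z=y .
\end{equation}
This change of variables is analytic, invertible and odd near $\mathbf q=0$, and it gives $\mathcal E-E_{\rm th}=Q^2$. The vector $e^{-i\varphi}e(\mathbf q)$, multiplied by the square root of the Jacobian, is analytic and odd in $\mathbf Q$. Its integral against $Y_{\ell,m+1}$ over the directions of $\mathbf Q$, at $Q=k$, vanishes for even $\ell$. For odd $\ell$ it is $k^\ell$ times an analytic function of $k^2$. The density of states supplies one more factor $k$, so $\nu=2\ell+1$.

In every case there is exactly one vector $g_j$ for each allowed $\ell$:
\begin{equation}
\begin{array}{l|l|l}
\text{c.m. momentum}&\text{allowed }\ell&\nu\\ \hline
K=0&0,1\quad(J\text{ even})&2\ell-1\\
0<K<2\lambda&\ell\ge0\ (m\text{ even}),\quad\ell\ge1\ (m\text{ odd})&2\ell\\
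K=2\lambda&\ell\ge0\ (m\text{ even}),\quad\ell\ge1\ (m\text{ odd})&2\ell+|m+1|\\
K>2\lambda&\ell\text{ odd},\quad\ell\ge|m+1|&2\ell+1
\end{array}
\label{table}
\end{equation}
The angular coefficients are uniformly bounded in some complex disk $|k|\le k_1$ and vanish to order $\ell$ at its center. Therefore $\|g_j\|\le{\rm const}\times k_1^{-\ell}$, and the series (\ref{Bsum}) converges in norm for $0<|k|<k_1$.

We next determine $A$. Write $B=k^{-1}\beta_1(k^2)+\beta_2(k^2)$ with analytic $\beta_{1,2}$, and fix a small $k_c$. The free states above $E_{\rm th}+k_c^2$, including all closed bands, contribute a term analytic in $k^2$. The remaining states contribute
\begin{equation}
\frac2\pi\,{\rm P}\!\int_0^{k_c}\frac{B(k')\,k'dk'}{k'^2-k^2}
=\frac{\beta_1(k^2)}{\pi k}\ln\frac{k_c-k}{k_c+k}+\frac{\beta_2(k^2)}{\pi}\ln\frac{k_c^2-k^2}{k^2}+\cdots .
\end{equation}
The omitted terms are integrals of the difference quotients of $\beta_{1,2}$. They are analytic in $k^2$, as is the first term. It follows that
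\begin{equation}
U+A=L(k^2)-\frac2\pi\beta_2(k^2)\ln\frac k\lambda ,
\label{L}
\end{equation}
with $L$ analytic. In cases (i) and (iv), $\beta_2=0$. In case (ii), $\beta_2=B$, so the logarithm only shifts $\cot\delta$ in Eq.~(\ref{crit}). In case (iii), all $\nu_j\ge1$ and $\beta_2=O(k^2)$.

The scattering parameters are built from
\begin{equation}
\mathcal M_{jl}=\langle g_j|L^{-1}|g_l\rangle,\qquad
\Delta_i=\det(\mathcal M_{jl})_{j,l\le i}\Big|_{k=0},\qquad
a_i=\frac{\Delta_i}{\Delta_{i-1}},
\label{a}
\end{equation}
with $\Delta_0=1$. We call a potential generic if $L(0)$ is invertible and the $\Delta_i$ are nonzero. Appendix A shows that, at given $K$ and $\lambda$, every finite-range potential lies on a line of potentials of which all but countably many are generic in all sectors.

We now solve Eq.~(\ref{crit}). Put $c=\cot\delta-(2/\pi)\ln(k/\lambda)$ in case (ii) and $c=\cot\delta$ otherwise. In case (iii) we absorb the last term of Eq.~(\ref{L}) into $L$, which is then analytic in $k$ and the additional small variable $k^2\ln(k/\lambda)$. The equation reads $(L+cB)\psi=0$. For a given $i$, set $c=zk^{-\nu_i}$ and
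\begin{equation}
L_i=L+z\sum_{j>i}k^{\nu_j-\nu_i}|g_j\rangle\langle g_j| .
\end{equation}
For bounded $z$ and small $k$, $L_i$ is invertible. The rest of $L+cB$ has rank at most $i$, so a solution exists exactly when
\begin{equation}
\det\left[z^{-1}k^{\nu_i-\nu_j}\delta_{jl}+\langle g_j|L_i^{-1}|g_l\rangle\right]_{j,l\le i}=0 .
\end{equation}
The differences of the exponents are even integers, so this determinant is analytic in $z\ne0$ and $k^2$. In case (iii) it is analytic in $z$, $k$ and $k^2\ln(k/\lambda)$. At threshold it equals $\Delta_i+\Delta_{i-1}/z$, which has a simple zero at $z=-1/a_i$. The analytic implicit function theorem gives a unique nearby root, which is real for small $k>0$. We obtain the convergent expansions
\begin{align}
k^{\nu_i}\cot\delta_i&=-\frac1{a_i}+\frac{b_i}2k^2+\cdots,&&K=0\ \text{ or }\ K>2\lambda,\label{ere}\\
k^{\nu_i}\left(\cot\delta_i-\frac2\pi\ln\frac k\lambda\right)&=-\frac1{a_i}+\frac{b_i}2k^2+\cdots,&&0<K<2\lambda,\label{ere2}\\
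k^{\nu_i}\cot\delta_i&=-\frac1{a_i}+O(k),&&K=2\lambda .\label{erec}
\end{align}
The first two are power series in $k^2$. The third is a double power series in $k$ and $k^2\ln(k/\lambda)$.

No phase shift is missed. The values of $-1/c$ are the nonzero eigenvalues of $B^{1/2}L^{-1}B^{1/2}$. By Eq.~(\ref{Bsum}) and the min-max principle, the $j$th eigenvalue of $B$ is $O(k^{\nu_j})$. The product of the $i+1$ largest singular values of an operator is submultiplicative \cite{Simon}. Hence the product of any $i+1$ values of $1/|c|$ is $O(k^{\nu_1+\cdots+\nu_{i+1}})$. Every solution other than $\delta_1,\dots,\delta_i$ therefore has $1/c=O(k^{\nu_{i+1}})$.

The c.m. momentum thus selects the effective dimension of the collision. At $K=0$, one phase shift in every even-$J$ sector tends to $\pm\pi/2$ and the other tends to zero, which extends the leading-order findings of Refs.~\cite{GB16,Hutchinson}. For $0<K<2\lambda$, every even-$m$ sector has a phase shift that vanishes only as $\pi/[2\ln(k/\lambda)]$. At $K=2\lambda$, the two leading phase shifts, with $m=0$ and $m=-2$, are linear in $k$. For $K>2\lambda$ the leading ones are of order $k^3$, as for spin-polarized fermions.

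At $K=0$ there is also an exact closed form. Since $B$ has rank at most two, Eq.~(\ref{crit}) gives
\begin{equation}
\tan\delta_1+\tan\delta_2=-\frac{\mathcal M_{11}}k-k\mathcal M_{22},\qquad
\tan\delta_1\tan\delta_2=\det\mathcal M .
\label{exact}
\end{equation}
Here we may take $k_c=\lambda$, so by the analytic Fredholm theorem $\mathcal M$ is meromorphic in $k^2$ for $|k|<\lambda$. For $J=0$ the two middle bands are absent, because they have spin projection $\pm1$ along $\mathbf q$. The highest band is then described by $e_0(q)$ at $q<0$, and $k_c$ is arbitrary. In this sector Eq.~(\ref{exact}) holds at all $k>0$, with $\mathcal M$ meromorphic in the whole $k^2$ plane.

We can now compare with Ref.~\cite{ZP}. Its $s$-wave formula makes $k^{-1}\cot\delta$ analytic in $k^2$. It has the form (\ref{ere}) with $\nu_1=-1$ and, to leading order in $\lambda$, $a_1=\lambda^2a_s$, where $a_s$ is the ordinary scattering length. Its $p$-wave formula also gives $\tan\delta\propto1/k$ at threshold. The two formulas were derived near different resonances. Equation (\ref{exact}) shows that for a generic potential they cannot hold together down to threshold, since the product of the two tangents stays finite.

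\section{Universal phase shifts for a van der Waals tail}

At $K=0$ all even $J$ matter at threshold, so the total cross section is not determined by any fixed set of partial waves. It is sensitive to the tail of the potential. We now assume
\begin{equation}
V(\mathbf r)=-\frac{C_n}{r^n}\,[1+o(1)]\quad(r\to\infty),\qquad C_n>0,\quad n>3 .
\end{equation}
The short-range part may have any sign, strength and spin dependence allowed in Sec.~II, and no genericity condition is needed. We fix $\lambda$ and $\xi=K/2k\ge0$, and let $k\to0$. Define
\begin{equation}
\gamma=\frac2{n-1},\qquad w_n=\frac{\pi\,\Gamma(n-1)}{2^{n-1}\Gamma(n/2)^2},\qquad J_*=\lambda\left(\frac{w_nC_n}k\right)^{1/(n-1)} .
\end{equation}

The mechanism is the following. By Eq.~(\ref{coord}), the motion at fixed $\boldsymbol\omega$ is one-dimensional, with momentum $\kappa=k(1-\xi^2\eta^2)^{1/2}$. It is open for $|\eta|<\eta_0=\min(1,1/\xi)$. The singular parts of $A$ and $B$ are then $1/k$ times operators on the sphere $q=\lambda$, whose eigenvalues decrease as $J^{1-n}$. Counting the solutions of Eq.~(\ref{crit}) reduces to counting these eigenvalues.

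The reduction to the sphere is known for weakly bound states \cite{Laptev,Hainzl}. The counting method is due to Pushnitski \cite{Pushnitski}, and our strategy parallels the analysis of the spectral shift function near Landau levels by Fern\'andez and Raikov \cite{Raikov}. The full proof is in Appendix B.

The result is that, for each $t>0$, the number of phase shifts with $0\le\cot\delta\le t$, counted with multiplicity over all sectors, is
\begin{equation}
N(t)=\tfrac12J_*^2\,[F(\xi)\,t^\gamma+o(1)],\qquad F(\xi)=\int_0^{\eta_0}\frac{d\eta}{(1-\xi^2\eta^2)^{\gamma/2}} .
\label{law}
\end{equation}
Only $o(J_*^2)$ phase shifts have $-t\le\cot\delta<0$. Moreover, for every continuous $f$ on $[-\pi/2,\pi/2]$ with $f(\delta)=O(|\delta|)$,
\begin{equation}
\lim_{k\to0}\frac1{J_*^2}\sum_jf(\delta_j)=\frac{\gamma F(\xi)}2\int_0^\infty f(\operatorname{arccot}t)\,t^{\gamma-1}dt .
\label{sum}
\end{equation}
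At $K=0$ we have $F=1$. The distribution is then the same as that of the sequence $\tan\delta_J=(J_*/J)^{n-1}$, with even $J$ and degeneracy $2J+1$.

Let $\bar\sigma$ be the total cross section averaged over the incident states with their flux as weight. This weight, $|\nabla\mathcal E|\,\delta(\mathcal E-E)\,d^3q$, is the area element of the energy shell. For identical particles the optical theorem reads $\sigma|\nabla\mathcal E|=-4(2\pi)^3\,{\rm Im}\langle e|(U+A+iB)^{-1}|e\rangle$. Integrating over the shell and using Eq.~(\ref{S}) gives
\begin{equation}
\bar\sigma=\frac{32\pi^2}{\mathcal A}\sum_j\sin^2\delta_j ,
\end{equation}
where $\mathcal A$ is the area of the shell. This normalization agrees with that of Ref.~\cite{GB16}. The shell consists of the two sheets $s=\lambda\pm\kappa$, so $\mathcal A\to8\pi\lambda^2\eta_0$. Taking $f=\sin^2\delta$ in Eq.~(\ref{sum}), we find
\begin{equation}
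\bar\sigma\simeq\frac{\pi^2\gamma}{\sin(\pi\gamma/2)}\,\frac{F(\xi)}{\eta_0}\left(\frac{w_nC_n}k\right)^{\gamma},
\end{equation}
where $\simeq$ means that the ratio tends to one. The SO-coupling strength has canceled. For $n=6$ and $K=0$, with units restored,
\begin{equation}
\bar\sigma\simeq\frac{2\pi^2}{5\sin(\pi/5)}\left(\frac{3\pi MC_6}{16\hbar^2k}\right)^{2/5}\approx5.435\left(\frac{MC_6}{\hbar^2k}\right)^{2/5}.
\label{vdw}
\end{equation}
The factor $F/\eta_0$ rises from $1$ at $\xi=0$ to $\sqrt\pi\,\Gamma(4/5)/[2\Gamma(13/10)]\approx1.150$ at $\xi=1$, and is constant beyond.

Without SO coupling the cross section generically tends to a constant set by $a_s$. Here it diverges as $E^{-1/5}$, and $a_s$ does not appear. The exponent $2/5$ is familiar from quasiclassical collisions at high energy \cite{Landau}. It occurs here at threshold because the velocity vanishes with $k$, while the momentum that sets the angular momentum stays equal to $\lambda$.

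There is also a relation of Levinson type. At $K=0$, Appendix B shows that the number of bound states with energy at most $-k^2$ is $N_b\simeq J_*^2/2$. Taking $f=\delta$ in Eq.~(\ref{sum}) gives
\begin{equation}
\lim_{k\to0}\frac{\sum_j\delta_j(k)}{\pi N_b(k)}=\frac1{2\cos[\pi/(n-1)]},
\end{equation}
which equals $(\sqrt5-1)/2$ for van der Waals forces. A factor of the same form was found for Landau levels in Ref.~\cite{Raikov}.

\section{The square well at arbitrary spin-orbit coupling}

As an independent check of Sec.~IV, take $V=-V_0$ for $r<\epsilon$ and $V=0$ outside, with $K=J=0$. The matching problem is that of Refs.~\cite{Cui,WuYu}, and we extract its threshold parameters. The reduced radial $s$- and $p$-wave functions $\mathbf u=(u_0,u_1)$ obey
\begin{equation}
[(D-\lambda)^2+V]\,\mathbf u=k^2\mathbf u,\qquad
D=\begin{pmatrix}0&\partial_r+1/r\\-\partial_r+1/r&0\end{pmatrix}.
\end{equation}
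The regular and irregular solutions of $D\mathbf u=q\mathbf u$ are, with $\rho=qr$,
\begin{equation}
\mathbf j_q=\Big(\sin\rho,\ \frac{\sin\rho}\rho-\cos\rho\Big),\qquad
\mathbf n_q=\Big(-\cos\rho,\ -\frac{\cos\rho}\rho-\sin\rho\Big).
\end{equation}
Inside the well, $\mathbf u$ is a combination of $\mathbf j_{\lambda\pm k_0}$, where $k_0^2=V_0+k^2$. Outside, an eigenchannel is a combination of $\mathbf j_{\lambda\pm k}\mp\mathbf n_{\lambda\pm k}\tan\delta$. The two signs reflect the opposite group velocities.

Both $\mathbf u$ and $(D-\lambda)\mathbf u$ are continuous at $r=\epsilon$, and $k\mathbf u\pm(D-\lambda)\mathbf u$ isolates the two exterior waves. Let $[\,\cdot\,,\cdot\,]$ be the determinant of two two-component vectors, and define vectors $X$ and $Z$ by
\begin{equation}
X_\pm(x)=(k_0\pm x)[\mathbf j_{\lambda\pm k_0},\mathbf j_{\lambda+x}]_{r=\epsilon},\qquad
Z_\pm(x)=(k_0\pm x)[\mathbf j_{\lambda\pm k_0},\mathbf n_{\lambda+x}]_{r=\epsilon}.
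\end{equation}
Eliminating the two interior amplitudes gives
\begin{equation}
\big[X(k)-Z(k)\tan\delta,\ X(-k)+Z(-k)\tan\delta\big]=0 .
\end{equation}
In this quadratic equation the coefficient of $\tan\delta$ is even in $k$, and the other two coefficients are odd. The sum of the roots is therefore odd in $k$ and their product is even, as Eq.~(\ref{exact}) requires. At small $k$ the roots are $-a_1/k$ and $-a_2k$, with
\begin{equation}
a_1=\frac{[X,Z]}{[Z,Z']},\qquad a_2=-\frac{[X,X']}{[X,Z]} .
\end{equation}
Primes denote $\partial_x$, and all quantities are taken at $x=0$ and $k_0=\sqrt{V_0}$. These expressions hold for any $\lambda\epsilon$. For a shallow well, the identities $[\mathbf j_q,\mathbf n_q]=-1$ and $[\partial_q\mathbf j_q,\mathbf j_q]_{r=\epsilon}=-\int_0^\epsilon|\mathbf j_q|^2dr$ give $a_1\simeq-V_0\int_0^\epsilon|\mathbf j_\lambda|^2dr$. This equals $\langle g_1|U|g_1\rangle$, the first-order value of Eq.~(\ref{a}).

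\section{Conclusions}

We have determined the threshold behavior of two fermions with isotropic SO coupling of any strength. For generic finite-range potentials, all phase shifts at all c.m. momenta have convergent expansions, with the exponents listed in Eq.~(\ref{table}). For power-law tails, the limiting distribution of the phase shifts and the leading total cross section contain no short-range parameter.

The results concern bounded potentials and the lowest threshold. Equations (\ref{ere})--(\ref{erec}) exclude exact threshold resonances, and their radius of convergence depends on the sector, on $K$ and on the potential. Equation (\ref{vdw}) is an asymptotic law that requires $J_*\gg1$, that is, $k\ll\lambda(\lambda r_{\rm vdW})^4$ with $r_{\rm vdW}=(MC_6/\hbar^2)^{1/4}$. This range is very narrow for the value $\lambda r_{\rm vdW}\approx0.03$ typical of alkali atoms \cite{GB17}, and it widens quickly as $\lambda r_{\rm vdW}$ approaches one.

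\appendix
\section{Generic finite-range potentials}

Fix $K$, $\lambda$ and $\epsilon$. The construction of Sec.~IV gives $g_j(0)=v\psi_j$ and $L(0)=U+vGv$. The entire functions $\psi_j(\mathbf r)$, and the compact operator $G$ on the ball $r<\epsilon$, do not depend on $V$. Thus $L(0)$ is invertible exactly when $1+GV$ is, and
\begin{equation}
\mathcal M_{jl}(0)=\langle\psi_j|V(1+GV)^{-1}|\psi_l\rangle .
\end{equation}

Pair $\psi_j$, over all space, with a smooth wave packet of the lowest band. By construction, the result is a nonzero linear functional of the Taylor term of degree $\ell$ of the packet's amplitude, in the coordinates and with the prefactors of Sec.~IV. Taylor terms of different degrees can be prescribed independently, so the $\psi_j$ are linearly independent. Being entire, they remain independent on the ball.

For a square well, $\Delta_i$ is $(-V_0)^i$ times the Gram determinant of $\psi_1,\dots,\psi_i$ on the ball, plus $O(V_0^{i+1})$. By the analytic Fredholm theorem, $(1+GV)^{-1}$ and $\Delta_i$ are meromorphic in $V_0$, and $\Delta_i$ is not identically zero. There are countably many sectors and indices, so all but countably many depths are generic in all sectors. Now join one such well to an arbitrary potential by a straight line. The same functions are meromorphic along this line, and they are finite and nonzero at the well. Again only countably many points are exceptional.

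\section{Counting the phase shifts for a power-law tail}

For a compact Hermitian operator $X$, let $\mathcal N(u;X)$ be the number of eigenvalues above $u>0$. We use Weyl's inequality, $\mathcal N(u+u';X+X')\le\mathcal N(u;X)+\mathcal N(u';X')$. We call a Hermitian family $R(k)$ negligible if $\mathcal N(u;|R|)=o(k^{-\gamma})$ for every fixed $u>0$. This holds if its trace norm is $o(k^{-\gamma})$ or if its Hilbert-Schmidt norm is bounded. Sums of negligible families are negligible.

\subsection{Singular part of the Green's function}

Since $1-\gamma=(n-3)/(n-1)$, we can choose $\alpha$ with $1-\gamma<\alpha<\min\{1,(n-3)/2\}$. Then $r^\alpha v$ is square integrable. Consider $|x|\le\lambda/2$ and $K\le\lambda/2$. In this region $p_{1,2}\ge\lambda/4$, so $\chi\chi^\dagger$ is smooth. The inequality $|e^{i\mathbf q\cdot\mathbf r}-e^{i\mathbf q'\cdot\mathbf r}|\le2|\mathbf q-\mathbf q'|^\alpha r^\alpha$ shows that $\Phi=(s^2-y^2)|e\rangle\langle e|$ is H\"older continuous in $(x,K)$ with exponent $\alpha$, in trace norm and uniformly in $\boldsymbol\omega$.

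The free states outside this region, including the other bands, contribute $v\,\mathcal G(\mathbf q)\,v$ to $A$, with $\|\mathcal G(\mathbf q)\|\le{\rm const}/(1+q^2)$. This operator has bounded Hilbert-Schmidt norm. The region itself contributes to $A+iB$ the term
\begin{equation}
\int d\boldsymbol\omega\int_{-\lambda/2}^{\lambda/2}\frac{\Phi(x,K,\boldsymbol\omega)\,dx}{x^2-\kappa^2-i0},
\end{equation}
where $\kappa$ is positive or positive imaginary.

Replacing $\Phi$ by its value at $x=0$ changes the inner integral by $O(|\kappa|^{\alpha-1})$. To see this, rescale $x$ by $|\kappa|$ and use the H\"older bound, subtracting $\Phi(\pm\kappa)$ near the poles when $\kappa$ is real. The remaining integral over $x$ is $i\pi/\kappa+O(1)$. Setting $K=0$ in $\Phi$ costs a further $O(K^\alpha/|\kappa|)$. Since $|1-\xi^2\eta^2|^{-1/2}$ is integrable, the total error has trace norm $O(k^{\alpha-1})=o(k^{-\gamma})$.

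For a real, even, integrable function $h$ on the sphere, define the $k$-independent operator
\begin{equation}
T[h]=\lambda^2\int d\boldsymbol\omega\,h(\boldsymbol\omega)\,|e(\lambda\boldsymbol\omega)\rangle\langle e(\lambda\boldsymbol\omega)|\Big|_{K=0}.
\end{equation}
We have shown that, for all real $t$,
\begin{equation}
A+tB=\frac{T[h_t]}k+R_A+tR_B,\qquad
h_t=\frac{\pi}{|1-\xi^2\eta^2|^{1/2}}\times\begin{cases}t,&|\eta|<\eta_0,\\1,&|\eta|>\eta_0.\end{cases}
\label{split}
\end{equation}
Here $R_A$ is negligible and ${\rm Tr}|R_B|=o(k^{-\gamma})$.

\subsection{Eigenvalues of $T[h]$}

The vectors $e_J(\lambda)$ with different even $J$ or different $m$ are orthogonal. Let $W_J=\|e_J(\lambda)\|^2$. Each of these vectors is $v$ times a free wave with radial density $(2/\pi)\sum_lc_l(\lambda r)^2j_l^2(\lambda r)$, where $|l-J|\le1$, $c_l\ge0$ and $\sum_lc_l=1$. Any fixed ball contributes less than every power of $1/J$ to $W_J$. For large $l$, the Weber-Schafheitlin integral is
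\begin{equation}
\int_0^\infty\rho^{2-n}j_l^2(\rho)\,d\rho=\frac{w_n}2\,\frac{\Gamma(l+\frac{3-n}2)}{\Gamma(l+\frac{1+n}2)} .
\end{equation}
It gives $W_J\simeq WJ^{1-n}$, with $W=w_nC_n\lambda^{n-1}/\pi$. The operator $T[h]$ acts in the span of these vectors, where it has the matrix $\sqrt{W_JW_{J'}}\langle Y_{Jm}|h|Y_{J'm'}\rangle$.

We need a bound and an asymptotic formula:
\begin{align}
\mathcal N(u;\pm T[h])&\le{\rm const}\times(\|h\|_1/u)^\gamma,\label{bound}\\
\lim_{u\to0}u^\gamma\mathcal N(u;T[h])&=\frac{W^\gamma}2\int\frac{d\boldsymbol\omega}{4\pi}\,h_+^\gamma .\label{weyl}
\end{align}
Here $\|h\|_1=\int|h|\,d\boldsymbol\omega$ and $h_+=\max(h,0)$. These are Weyl-type formulas of the kind established by Birman and Solomyak \cite{BS}. We prove them directly.

For Eq.~(\ref{bound}), note that $\pm T[h]\le T[|h|]$. By the addition theorem, the block of $T[|h|]$ with $J>J_c$ has trace $\sum_{J>J_c}(2J+1)W_J\|h\|_1/4\pi$. The complementary space has dimension at most $(J_c+1)^2$. The min-max principle gives
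\begin{equation}
\mathcal N(u;T[|h|])\le(J_c+1)^2+{\rm const}\times J_c^{3-n}\|h\|_1/u .
\end{equation}
If $\|h\|_1\ge u$, we take $J_c^{n-1}=\|h\|_1/u$. Otherwise the bound $\mathcal N\le{\rm Tr}\,T[|h|]/u$ suffices, since $\gamma<1$.

For Eq.~(\ref{weyl}), first let $h$ be a polynomial, so that its matrix is banded in $J$. Put $J_u=(W/u)^{1/(n-1)}$ and fix a small $\mu>0$. Divide the range $\mu J_u<J<J_u/\mu$ into a fixed number of intervals whose endpoints have a common ratio at most $1+\mu$. Deleting the matrix elements across all the endpoints is a perturbation of rank $O(J_u)$. The block below $\mu J_u$ has dimension $O(\mu^2J_u^2)$, and the block above $J_u/\mu$ has norm less than $u$.

Let $P$ project on the even harmonics of one interval. For each integer $p\ge1$, bandedness and the addition theorem give
\begin{equation}
{\rm Tr}(PhP)^p={\rm Tr}(Ph^p)+O(J_u)=({\rm Tr}P)\int\frac{d\boldsymbol\omega}{4\pi}h^p+O(J_u).
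\end{equation}
Since ${\rm Tr}P$ is of order $J_u^2$, the eigenvalues of $PhP$ are asymptotically distributed as the values of $h$, as in Szeg\H{o}'s theorem. Within the block, $W_J$ is constant up to a factor $1+O(\mu)$. By min-max, replacing it by a constant changes each eigenvalue by at most such a factor.

We sum over the blocks, and let $u\to0$ and then $\mu\to0$. To leading order, the count is the angular average of the number of even harmonics with $WJ^{1-n}h(\boldsymbol\omega)>u$. There are asymptotically $J_c^2/2$ even harmonics with $J\le J_c$, which proves Eq.~(\ref{weyl}) for polynomials. Even polynomials are dense among even integrable functions, and the right side of Eq.~(\ref{weyl}) is continuous in the norm $\|h\|_1$. Equation (\ref{bound}) and Weyl's inequality therefore extend the formula to all $h$.

\subsection{From eigenvalues to phase shifts}

Consider Hermitian operators $X$ that are the sum of a compact operator and one of norm less than one. They form a convex set, on which $U+X$ has no essential spectrum at zero. Let $\Xi(X)$ be the spectral flow of $U+\tau X$, that is, the net number of eigenvalues that cross zero upward as $\tau$ goes from $0$ to $1$. A zero eigenvalue is counted as positive.

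Spectral flow is additive and invariant under deformations of the path with fixed endpoints \cite{Phillips}. Hence $\Xi(X')-\Xi(X)$ is the flow along the segment from $X$ to $X'$. It follows that $\Xi$ is monotone in $X$, vanishes for $\|X\|<1$, and changes by at most $p$ under a perturbation of rank $p$. Along $U+A+tB$, every solution of Eq.~(\ref{crit}) crosses strictly upward, because $\langle\psi|B|\psi\rangle>0$ except for the decoupled vectors of Sec.~III. Therefore, as in Ref.~\cite{Pushnitski},
\begin{equation}
\#\{j:t_1<\cot\delta_j\le t_2\}=\Xi(A+t_2B)-\Xi(A+t_1B).
\label{flow}
\end{equation}

Let $\Pi=(1-U)/2$. Since the tail is attractive, $1-\Pi$ vanishes outside a ball. The vector $(1-\Pi)e(\lambda\boldsymbol\omega)$ is therefore approximated by its harmonics with $J\le k^{-\gamma/4}$, uniformly in $\boldsymbol\omega$, with an error smaller than any power of $k$. There are $O(k^{-\gamma/2})$ such harmonics. Thus $(T[h]-\Pi T[h]\Pi)/k$ is negligible.

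By Eq.~(\ref{split}), for fixed $t$ and any $0<\mu<1$, the operator $A+tB$ differs from $X_t=\Pi T[h_t]\Pi/k$ by an operator of norm at most $\mu$ plus one of rank $o(k^{-\gamma})$. On the range of $\Pi$ we have $U=-1$, and on its complement $X_t=0$. So $\Xi(X_t\pm\mu)$ counts the eigenvalues of $X_t$ that are at least $1\mp\mu$. We use monotonicity, Weyl's inequality and Eq.~(\ref{weyl}), and then let $\mu\to0$. Since $(\pi W/k)^\gamma=J_*^2$, we obtain
\begin{equation}
\lim_{k\to0}\frac{\Xi(A+tB)}{J_*^2}=\frac12\int\frac{d\boldsymbol\omega}{4\pi}\left(\frac{h_t}\pi\right)_+^\gamma
=\frac12F(\xi)\,t_+^\gamma+\frac12\int_{\eta_0}^1\frac{d\eta}{(\xi^2\eta^2-1)^{\gamma/2}} .
\end{equation}
The last term, which comes from the closed directions, cancels in Eq.~(\ref{flow}). This proves Eq.~(\ref{law}) and the statement about negative $\cot\delta$.

For Eq.~(\ref{sum}) we must also control the small phase shifts. Let $0<u\le1$. By Eq.~(\ref{flow}) and the properties of $\Xi$, the number of phase shifts with $|\tan\delta|>u$ is at most $2\mathcal N(1/3;|A|)+2\mathcal N(u/3;B)$. By Eqs.~(\ref{split}) and (\ref{bound}), this is at most ${\rm const}\times(ku)^{-\gamma}+2\mathcal N(u/6;R_B)$. Integrating over $0<u<u_0\le1$ gives
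\begin{equation}
\sum_{|\tan\delta_j|\le u_0}|\tan\delta_j|\le{\rm const}\times k^{-\gamma}u_0^{1-\gamma}+12\,{\rm Tr}|R_B| .
\end{equation}
In the limit $k\to0$, these phase shifts contribute $O(u_0^{1-\gamma})$ to the left side of Eq.~(\ref{sum}). The others have $|\cot\delta|<1/u_0$ and are described by Eq.~(\ref{law}). Letting $u_0\to0$ proves Eq.~(\ref{sum}).

Finally, take $K=0$ and $E=-k^2$. Then $B=0$, $A\ge0$ and $\kappa=ik$. The estimates of Appendix B\,1 show that $A-T[\pi]/k$ is negligible, so $\Xi(A)\simeq J_*^2/2$. The operator $U+\tau A$ has a null vector exactly when $E$ is an eigenvalue of $H_0+\tau V$, with the same multiplicity. Such an eigenvalue decreases with $\tau$, because $\tau\langle V\rangle=-\langle H_0-E\rangle<0$ in the eigenstate. Hence $\Xi(A)$ is the number of bound states at or below $E$, and $N_b\simeq J_*^2/2$.

\end{document}
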